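\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\X{\mathfrak{X}}
\def\Sing{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exceptional Cones and Whitney's Conditions:\\ a Short Proof and a Correction.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be the specialization of a reduced equidimensional germ $(X,0)$ to its tangent cone, which is assumed to be reduced. A theorem of Giles Flores states that the absence of exceptional cones, in $X$ or in $\X$, is equivalent to Whitney's conditions for the smooth part of $\X$ along the parameter axis. We show that this is false in one direction: for the surface $xy=z^4$ Whitney's conditions hold, and yet there is an exceptional cone. We give a short proof of the rest of the theorem, based on a single inequality between secants and tangent hyperplanes of $X$. We also find the condition which has to be added to Whitney's to restore the equivalence.
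\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify, and to correct, the main theorem of \cite{GF}. Let $(X,0)\subset(\C^{n+1},0)$ be a reduced analytic germ of pure dimension $d$. Its specialization to the tangent cone, a construction going back to Gerstenhaber \cite{Ge}, is a flat family $\X\to\C$ with general fiber $(X,0)$ and special fiber $C_{X,0}$. We write $\X^0$ for the smooth part of $\X$ and $Y=\{0\}\times\C$ for the parameter axis.

L\^e and Teissier \cite{LT2} described the limits of tangent hyperplanes to $X$ at $0$ by means of finitely many subcones of the tangent cone. These are its irreducible components and possibly some others, called exceptional. For surfaces in $\C^3$ they had related the absence of exceptional cones to the equisingularity of $\X$ along $Y$ \cite{LT1}. Parusi\'nski and P\u aunescu \cite{PP} have since shown that, when the singularity is not isolated, this absence does not suffice to make $Y$ a stratum of a Whitney stratification. For hypersurfaces, the equisingularity of $\X$ is also studied in \cite[(6.8)]{GG}.

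In arbitrary dimension and codimension, Theorem 8.11 of \cite{GF}, which is reproduced in \cite[Section 7]{GT}, asserts that for a reduced tangent cone the following are equivalent. (We use the numbering of the arXiv versions.)
\begin{enumerate}
\item[(1)] $(X,0)$ has no exceptional cones.
\item[(2)] Whitney's condition a) holds for $(\X^0,Y)$ at the origin.
\item[(3)] Whitney's conditions a) and b) hold for $(\X^0,Y)$ at the origin.
\item[(4)] $(\X,0)$ has no exceptional cones.
\end{enumerate}

\textbf{This statement cannot be proved in full, because it is false.} The $A_3$ surface singularity satisfies (2) and (3), but neither (1) nor (4); see Example \ref{example}. We have not found this noted elsewhere. Under the original hypotheses we prove every implication which the example leaves standing:
\[(1)\Longleftrightarrow(4)\ \Longrightarrow\ (2)\Longleftrightarrow(3).\]
This includes $(1)\Rightarrow(3)$, which is the declared objective of \cite{GF} and occupies most of that paper. A corrected converse is given in Proposition \ref{repair}.

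The proof in \cite{GF}, the only one we know, reduces to irreducible germs and expresses condition a) as strict dependence on a Jacobian module, following \cite{GK}. It then studies the normalized relative Nash modification of $\X$, over the special fiber and over $Y$. None of this is needed here. We observe that (2) and (3) both say that the angle between a point $x\in X$, seen as a vector, and the tangent space $T_xX$ is $O(|x|)$. This estimate follows from Euler's identity near the smooth directions of the tangent cone. Under (1), the remaining directions contribute a set of codimension two, which can be ignored.

Two ideas come from \cite{GF}: formula (\ref{formula}) below, which appears in the proof of its Proposition 4.2, and the extension of a function across codimension two on a normalization, which appears in the proof of its Proposition 8.8. The simplification comes from applying the second idea to a different function on a different space. No result of \cite{GF} is assumed.

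\section{The specialization space and its tangent hyperplanes.}

We assume $1\le d\le n$, the other cases being trivial, and put $c=n+1-d$. Choose generators $f_1,\dots,f_p$ of the ideal of $X$ whose initial forms $g_1,\dots,g_p$, of degrees $m_1,\dots,m_p$, generate the ideal of $C_{X,0}$. Let $\Gamma=|C_{X,0}|$ be the underlying set of the tangent cone. It has pure dimension $d$, and it consists of the limits of sequences $\lambda_kx_k$ with $\lambda_k\in\C$, $x_k\in X$ and $x_k\to0$ \cite[Chapter 7]{W2}.

Take a representative of $X$ in a small ball $|x|<\varepsilon$. The space $\X$ is defined in $\{(z,t)\in\C^{n+1}\times\C:|tz|<\varepsilon\}$ by the functions
\[F_i(z,t)=t^{-m_i}f_i(tz),\qquad\text{which satisfy } F_i(z,0)=g_i(z).\]
Where $t\neq0$, it is the inverse image of $X$ under the submersion $(z,t)\mapsto x=tz$. By flatness $t$ is not a zero divisor on $\X$. Hence $\X$ is reduced of pure dimension $d+1$, and
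\[\X^*=\{(z,t): tz\in X^0\setminus\{0\}\}\]
is a dense open subset of $\X^0$, where $X^0$ is the smooth part of $X$. By continuity, all limits of secants and tangent hyperplanes to $\X^0$ can be computed along sequences in $\X^*$, and we always do so.

We write $a\cdot x=\sum a_ix_i$ for the value of a linear form $a$ on a vector $x$. We call $(x,a)$ a \textbf{conormal pair} if $x\in X^0\setminus\{0\}$, $|a|=1$, and $a$ vanishes on $T_xX$.

\begin{lemma}\label{hyperplanes}
The tangent hyperplanes to $\X$ at $(z,t)\in\X^*$ are the $[a:b]\in\check\P^{n+1}$ such that $(x,a)$ is a conormal pair, where $x=tz$, and
\begin{equation}\label{formula}
b=\frac{a\cdot z}{t}=\frac{a\cdot x}{t^2}.\tag{$*$}
\end{equation}
\end{lemma}
\begin{proof}
The conormal vectors of $\X$ at $(z,t)$ are the pull-backs of those of $X$ at $x$. The pull-back of $a\cdot dx$ is $t\,a\cdot dz+(a\cdot z)\,dt$.
\end{proof}

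\begin{lemma}\label{cone}
We have $|C_{\X,0}|=\Gamma\times\C$.
\end{lemma}
\begin{proof}
The initial form of $F_i$ is $g_i$, which gives the inclusion $\subset$. Conversely, let $v=\lim\lambda_kx_k\in\Gamma\setminus\{0\}$, so that $\lambda_k\to\infty$. Choose $t_k$ with $t_k^2=1/\lambda_k$. The points
\begin{equation}\label{lift}
(z_k,t_k)=(x_k/t_k,\,t_k)=t_k\,(\lambda_kx_k,1)\tag{$**$}
\end{equation}
lie in $\X$ and tend to $0$. So $(v,1)\in|C_{\X,0}|$, and the multiples of these vectors are dense in $\Gamma\times\C$.
\end{proof}

\section{Conormal spaces and exceptional cones.}

For a reduced equidimensional analytic set $Z$ of positive codimension in $\C^{n+1}$, the conormal space $C(Z)\subset Z\times\check\P^n$ is the closure of the set of pairs formed by a smooth point and a tangent hyperplane at that point. It has pure dimension $n$, and its irreducible components are the conormal spaces of the components of $Z$.

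Let $E\subset X\times\P^n\times\check\P^n$ be the closure of the set of points $(x,[x],[a])$, where $(x,a)$ runs over the conormal pairs. This is the space $E_0C(X)$ of the normal/conormal diagram. It is analytic of pure dimension $n$, and proper over $X$. Its fiber over $0$ is an algebraic set $D\subset\P^n\times\check\P^n$ of pure dimension $n-1$. Let $D_\alpha$ be the irreducible components of $D$, and let $V_\alpha\subset\Gamma$ be the cone over the image of $D_\alpha$ in $\P^n$.

\begin{definition}
The family $\{V_\alpha\}$ is the \textbf{aureole} of $(X,0)$. A cone $V_\alpha$ is \textbf{exceptional} if it is not an irreducible component of $\Gamma$.
\end{definition}

The implications $(1)\Rightarrow(2)\Leftrightarrow(3)$ will use only this definition. To compare (1) with (4) we also use the duality that comes with it \cite[Th\'eor\`eme 2.1.1]{LT2}: \emph{$D_\alpha$ is the conormal variety of the projective variety $\P V_\alpha$}. In affine terms,
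\[C(V_\alpha)=\{(v,H): v\in\ell\ \text{ for some }(\ell,H)\in D_\alpha\}.\]
Let $L(X)\subset\C^{n+1}\times\check\P^n$ be the set of limits of sequences $(\lambda_kx_k,[a_k])$, where $\lambda_k\in\C$ and the $(x_k,a_k)$ are conormal pairs with $x_k\to0$. Duality gives $L(X)=\bigcup_\alpha C(V_\alpha)$.

\begin{lemma}\label{criterion}
The germ $(X,0)$ has no exceptional cones if and only if $L(X)\subset C(\Gamma)$.
\end{lemma}
\begin{proof}
The set $C(V_\alpha)$ is irreducible of dimension $n$. So it lies in $C(\Gamma)$ exactly when it is a component of $C(\Gamma)$, that is, when $V_\alpha$ is a component of $\Gamma$.
\end{proof}

\section{Whitney's conditions as an inequality.}

Condition a) for $(\X^0,Y)$ at the origin says that every limit $H$ of tangent hyperplanes, at points $p_k\in\X^0$ tending to $0$, contains $Y$. Condition b) says that $H$ contains every limit of the directions of $p_k-y_k$, where $y_k\in Y$ tends to $0$.

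Consider the following property of $(X,0)$.
\begin{enumerate}
\item[(Q)] For $\varepsilon$ small enough there is a constant $K$ such that
\[|a\cdot x|\le K|x|^2\quad\text{for all conormal pairs }(x,a).\]
\end{enumerate}
Whitney's lemma \cite[Theorem 22.1]{W1} gives $a\cdot x=o(|x|)$ for every germ. Thus (Q) is a Whitney condition with an exponent, of the kind introduced by Hironaka \cite{Hi}.

\begin{proposition}\label{whitney}
Conditions {\rm(2)}, {\rm(3)} and {\rm(Q)} are equivalent.
\end{proposition}
\begin{proof}
Assume (Q). By (\ref{formula}), a tangent hyperplane $[a:b]$ at $(z,t)\in\X^*$, with $|a|=1$, satisfies
\begin{equation}\label{bound}
|b|\le K|z|^2.\tag{$\dagger$}
\end{equation}
So $b\to0$ as $(z,t)\to0$, which is condition a). The secant from $(0,s)\in Y$ to $(z,t)$ has length at least $|z|$, and
\[|a\cdot z+b(t-s)|=|b|\,|2t-s|\le K|z|^2\,|2t-s|.\]
This gives condition b). Hence (Q) implies (3), and (3) contains (2).

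If (Q) fails, there are conormal pairs $(x_k,a_k)$ with $x_k\to0$ and $|a_k\cdot x_k|/|x_k|^2\to\infty$. Choose $t_k$ with $t_k^2=a_k\cdot x_k$, and put $z_k=x_k/t_k$. Then $(z_k,t_k)\in\X^*$ tends to the origin, and by (\ref{formula}) the hyperplane $[a_k:1]$ is tangent to $\X$ at this point. A subsequence converges to a hyperplane $[a:1]$, which does not contain $Y$. So (2) fails.
\end{proof}

\section{The Main Theorem}

We use two classical facts \cite[Chapters 7 and 8]{GR}. First, the normalization of a reduced complex space is a finite surjective map. Second, Riemann's extension theorems hold on a normal space. That is, a holomorphic function defined outside a nowhere dense analytic subset extends holomorphically if it is locally bounded, or if the subset has codimension at least two.

\begin{proposition}\label{key}
If $C_{X,0}$ is reduced and $(X,0)$ has no exceptional cones, then {\rm(Q)} holds.
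\end{proposition}
\begin{proof}
Write the points of $E$ as $(x,[u],[a])$. On the open set $U\subset E$ where $u_r\ne0$ and $a_j\neq0$, the function
\[h=\frac{a\cdot x}{a_j\,x_r^2}\]
is holomorphic outside $D$. Locally on $U$, its modulus is comparable to $|a\cdot x|/(|a||x|^2)$. These open sets cover $E$, and $E\to X$ is proper. So it suffices to show that $h$ is bounded near each point of $D\cap U$.

Let $B\subset D$ be the set of points $([v],H)$ with $v\in\Sing\Gamma$. By hypothesis every $D_\alpha$ maps onto a component of $\P\Gamma$, so no $D_\alpha$ lies in $B$. Therefore \emph{$B$ has codimension at least two in $E$.}

Consider first a point $([v],H)$ of $(D\setminus B)\cap U$, with $v_r=1$. Since $C_{X,0}$ is reduced and $v$ is a smooth point of it, we may number the equations so that $dg_1(v),\dots,dg_c(v)$ are linearly independent. As $x\to0$ and $[x]\to[v]$, we have
\[\omega_i:=x_r^{1-m_i}\,df_i(x)\longrightarrow dg_i(v),\qquad i=1,\dots,c.\]
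Let $(x,a)$ be a conormal pair close to our point. The $\omega_i$ are $c$ independent forms vanishing on $T_xX$, so $a=\sum\mu_i\omega_i$. The $\mu_i$ stay bounded, because $|a|=1$ and the limits of the $\omega_i$ are independent. Since $f_i(x)=0$, Euler's identity for $g_i$ gives
\[df_i(x)\cdot x=df_i(x)\cdot x-m_if_i(x)=O(|x|^{m_i+1}).\]
Thus $\omega_i\cdot x=O(|x|^2)$, and so $a\cdot x=O(|x|^2)$. Conormal pairs are dense in $E$, so $h$ is locally bounded on $U\setminus B$.

Now let $\nu:\widetilde U\to U$ be the normalization. Being locally bounded there, $h\circ\nu$ extends holomorphically to $\widetilde U\setminus\nu^{-1}(B)$. As $\nu$ is finite, $\nu^{-1}(B)$ has codimension at least two, so $h\circ\nu$ extends to all of $\widetilde U$. As $\nu$ is proper and surjective, $h$ is locally bounded on $U$.
\end{proof}

It remains to compare the exceptional cones of $X$ and $\X$.

\begin{proposition}\label{total}
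Conditions {\rm(1)} and {\rm(Q)} together imply {\rm(4)}, and {\rm(4)} implies {\rm(1)}.
\end{proposition}
\begin{proof}
By Lemma \ref{cone}, and Lemma \ref{criterion} applied to $\X$, condition (4) says that $L(\X)$ is contained in
\[C(\Gamma\times\C)=\{((v,\tau),[a:0]):(v,[a])\in C(\Gamma),\ \tau\in\C\}.\]

Assume (1) and (Q). Write a point $((v,\tau),H)$ of $L(\X)$ as the limit of $(\lambda_k(z_k,t_k),[a_k:b_k])$, where $(z_k,t_k)\in\X^*$ tends to $0$ and $x_k,a_k,b_k$ are as in Lemma \ref{hyperplanes}. We may assume $a_k\to a$. Then $H=[a:0]$ by (\ref{bound}). Also $v=\lim(\lambda_k/t_k)x_k$, so $(v,[a])\in L(X)\subset C(\Gamma)$. This proves (4).

Assume (4), and let $(v,[a])=\lim(\lambda_kx_k,[a_k])$ be a point of $L(X)$ with $v\ne0$. Along a subsequence, the tangent hyperplanes $[a_k:b_k]$ at the points (\ref{lift}) converge to some $H$, and $((v,1),H)\in L(\X)$. Hence $H=[a':0]$ with $(v,[a'])\in C(\Gamma)$, and necessarily $[a']=\lim[a_k]=[a]$. The points with $v\neq0$ are dense in $L(X)$, so $L(X)\subset C(\Gamma)$. This is (1).
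\end{proof}

We collect these results, with the numbering of the introduction.

\begin{theorem}\label{main}
For a reduced equidimensional germ $(X,0)$ with reduced tangent cone,
\[(1)\Longleftrightarrow(4)\ \Longrightarrow\ (2)\Longleftrightarrow(3)\Longleftrightarrow{\rm(Q)}.\]
\end{theorem}
\begin{proof}
Proposition \ref{key} gives $(1)\Rightarrow{\rm(Q)}$. Proposition \ref{total} then gives $(1)\Leftrightarrow(4)$, and the last two equivalences are Proposition \ref{whitney}.
\end{proof}

The middle arrow cannot be reversed, even for an isolated hypersurface singularity.

\begin{example}\label{example}
Let $X\subset\C^3$ be defined by $f=x_0x_1-x_2^4$. Its tangent cone $x_0x_1=0$ is reduced. We have $df=(x_1,x_0,-4x_2^3)$, so on $X$
\[df\cdot x=-2x_2^4\qquad\text{and}\qquad |df|\ge|x_0x_1|^{1/2}=|x_2|^2.\]
Thus (Q) holds with $K=2$, and (2) and (3) follow. Condition a) can also be read directly from the equation $F=z_0z_1-t^2z_2^4$ of $\X$, since on $\X$
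\[\left|\frac{\partial F}{\partial t}\right|=2|t||z_2|^4=2|z_2|^2\left|\frac{\partial F}{\partial z_0}\,\frac{\partial F}{\partial z_1}\right|^{1/2}.\]

On the other hand, for $\lambda\in\C^*$ the arc $x(s)=(\lambda s^2,\lambda^{-1}s^2,s)$ lies in $X$. As $s\to0$,
\[[x(s)]\to[0:0:1],\qquad [df(x(s))]=[\lambda^{-1}:\lambda:-4s]\to[1:\lambda^2:0].\]
So $D$ contains the line $\{[0:0:1]\}\times\{a_2=0\}$. This line is a component of $D$, because $\dim D=1$. The $x_2$-axis is therefore an exceptional cone, as also follows from \cite[Th\'eor\`eme 3.1]{HL}. Hence (1) fails, and so does (4).
\end{example}

\begin{remark}
The hyperplanes $[1:\lambda^2:0]$ are not tangent to $\Gamma$ at any point. So the example stands even if (1) is weakened to say that every limit of tangent hyperplanes is tangent to the tangent cone. The same equation in $\C^{d+1}$ gives a counterexample in every dimension $d\ge2$.

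The step of \cite{GF} that fails is in the proof of its Lemma 6.4. There the aureole of $\X$ along $Y$, defined by blowing up $Y$ instead of the origin, is claimed to cut out on $\{t=0\}$ the aureole of the special fiber. In the example $\X$ is a product along $Y\setminus\{0\}$, so its aureole along $Y$ contains the plane $z_0=z_1=0$. This plane meets $\{t=0\}$ in the $z_2$-axis, which is not in the aureole of $z_0z_1=0$.
\end{remark}

In the example, $\X$ is singular along the exceptional cone, placed in the special fiber. This is the only way in which the converse can fail. Let $\kappa:C(\X)\to\X$ be the projection of the conormal space of $\X$, which has dimension $n+1$. Put $S_0=\Sing\X\cap\{t=0\}$, and regard it also as a subset of $\Gamma$.

\begin{proposition}\label{repair}
Suppose that $C_{X,0}$ is reduced. Then {\rm(1)} holds if and only if {\rm(2)} holds and $\dim\kappa^{-1}(S_0)\le n-1$ over a neighborhood of the origin.
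\end{proposition}
\begin{proof}
By Theorem \ref{main} we may assume (2), and hence (Q). By (\ref{bound}) and continuity, $[0:1]$ lies in no fiber of $\kappa$. So the map
\[\pi:\kappa^{-1}(\{t=0\})\to\C^{n+1}\times\check\P^n,\qquad((v,0),[a:b])\mapsto(v,[a])\]
is well defined and proper. Its fibers are compact analytic subsets of affine lines, so it is finite. Its image lies in $L(X)$ by Lemma \ref{hyperplanes}. A point $\lim(\lambda_kx_k,[a_k])$ of $L(X)$ with nonzero first entry is in the image, as one sees along the sequence $(\lambda_kx_k,1/\lambda_k)\in\X^*$. The image is closed, so it equals $L(X)=\bigcup C(V_\alpha)$.

Each $C(V_\alpha)$ is irreducible of dimension $n$ and has points over $0$. The dimension condition therefore says that no $V_\alpha$ is contained in $S_0$. We finish by showing that $V_\alpha\not\subset S_0$ exactly when $V_\alpha$ is a component of $\Gamma$.

At a smooth point $v$ of $\Gamma$ the $dg_i(v)$ have rank $c$, so $\X$ is smooth at $(v,0)$. Thus no component of $\Gamma$ lies in $S_0$. Conversely, suppose $V_\alpha\not\subset S_0$. A general point $(v,[a])$ of $C(V_\alpha)$ then comes from a hyperplane $[a:b]$ tangent to $\X$ at a smooth point $(v,0)$. Since $[0:1]$ is not tangent there, $\Gamma$ is smooth at $v$, and $a$ vanishes on $T_v\Gamma$. Hence $C(V_\alpha)\subset C(\Gamma)$, and $V_\alpha$ is a component of $\Gamma$ as in Lemma \ref{criterion}.
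\end{proof}

Lemma 6.4 of \cite{GF} was meant to show that exceptional cones prevent $Y$ from being a stratum. That conclusion remains true. To prove it we use a theorem of Teissier, which is needed nowhere else in this paper. By \cite[Chapter V, Th\'eor\`eme 1.2]{Te}, if $Z\subset\C^N$ is reduced and equidimensional, and $Z^0$ satisfies Whitney's conditions along a complex submanifold $S\subset Z$ of smaller dimension, then the fibers of $C(Z)\to Z$ over $S$ have dimension at most $N-2-\dim S$.

\begin{corollary}\label{stratum}
If $C_{X,0}$ is reduced and $Y$ is a stratum of a complex analytic Whitney stratification of $(\X,0)$, then $(X,0)$ has no exceptional cones.
\end{corollary}
\begin{proof}
The strata of dimension $d+1$ form a dense open subset of $\X^0$. So $\X^0$ satisfies Whitney's conditions along every other stratum $S$, and in particular (2) holds. By condition a) along $Y$, the function $t$ is a submersion on each such $S$ near the origin. There, Teissier's bound gives
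\[\dim\kappa^{-1}(S\cap\{t=0\})\le(\dim S-1)+(n-\dim S)=n-1.\]
These strata cover $S_0$, so Proposition \ref{repair} applies.
\end{proof}

\section{Conclusion}

For germs with reduced tangent cone, the absence of exceptional cones lies strictly between two equisingularity conditions on $\X$. It follows from the existence of a Whitney stratification having $Y$ as a stratum, and the example of \cite[Section 4]{PP} shows that it is weaker. It implies Whitney's conditions for the single pair $(\X^0,Y)$, and Example \ref{example} shows that it is stronger.

Whitney's conditions for that pair are equivalent to (Q), and Proposition \ref{whitney} uses no hypothesis on the tangent cone. It therefore applies to the closure of any stratum of $X$. For the program of \cite{GF}, the regularity along $Y$ of the specialized strata is thus decided by (Q). What remains to be controlled is how these strata meet one another in the special fiber.

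\begin{thebibliography}{LT2}

\bibitem[GG]{GG} T. Gaffney and R. Gassler, \textit{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem[GK]{GK} T. Gaffney and S. Kleiman, \textit{Specialization of integral dependence for modules}, Invent. Math. \textbf{137} (1999), 541--574.

\bibitem[Ge]{Ge} M. Gerstenhaber, \textit{On the deformation of rings and algebras II}, Ann. of Math. \textbf{84} (1966), 1--19.

\bibitem[GF]{GF} A. Giles Flores, \textit{Specialization to the tangent cone and Whitney equisingularity}, Bull. Soc. Math. France \textbf{141} (2013), 299--342; arXiv:1106.1191.

\bibitem[GT]{GT} A. Giles Flores and B. Teissier, \textit{Local polar varieties in the geometric study of singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018), 679--775; arXiv:1607.07979.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \textit{Coherent Analytic Sheaves}, Springer, 1984.

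\bibitem[HL]{HL} J.-P. G. Henry and L\^e D. T., \textit{Limites d'espaces tangents}, S\'eminaire Norguet, Lecture Notes in Math. \textbf{482}, Springer, 1975.

\bibitem[Hi]{Hi} H. Hironaka, \textit{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES \textbf{36} (1969), 127--138.

\bibitem[LT1]{LT1} L\^e D. T. and B. Teissier, \textit{Sur la g\'eom\'etrie des surfaces complexes I. Tangentes exceptionnelles}, Amer. J. Math. \textbf{101} (1979), 420--452.

\bibitem[LT2]{LT2} L\^e D. T. and B. Teissier, \textit{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

\bibitem[PP]{PP} A. Parusi\'nski and L. P\u aunescu, \textit{On Teissier's example of an equisingularity class that cannot be defined over the rationals}, arXiv:2501.10863.

\bibitem[Te]{Te} B. Teissier, \textit{Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. \textbf{961}, Springer, 1982, 314--491.

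\bibitem[W1]{W1} H. Whitney, \textit{Tangents to an analytic variety}, Ann. of Math. \textbf{81} (1965), 496--549.

\bibitem[W2]{W2} H. Whitney, \textit{Complex Analytic Varieties}, Addison-Wesley, 1972.

\end{thebibliography}

\end{document}
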